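# Total Variation Minimization Recovers Images with Smooth Edges from Fourier Samples at the Optimal Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarantees for compressed sensing in a transform domain usually require at least one measurement per significant coefficient. For a planar piecewise constant image and $m$ Fourier samples, they give an $L^2$ error of about $m^{-1/2}$ for total variation and $m^{-1}$ for shearlets, however smooth the edges are. We prove that isotropic total variation minimization does much better. In every dimension $d\ge2$, one random set of $m$ frequencies recovers all piecewise constant images with disjoint $C^\alpha$ edges, $\alpha\ge1+1/d$, with $L^1$ error $m^{-\alpha/(d-1)}$ up to a logarithmic factor. In the plane the corresponding $L^2$ error is $m^{-\alpha/2}$. No choice of $m$ continuous measurements and no decoder can improve these exponents. Neither the sampling density nor the convex program depends on $\alpha$. We also treat noise, model error, corners and general circulant transforms.

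## I. Introduction

Compressed sensing [1], [2] reconstructs a signal from a number of linear measurements governed by its sparsity. Images are typically sparse only after a transform $\Phi$ is applied, and one then minimizes $\|\Phi g\|_1$ among the signals $g$ that fit the data. In the experiment that opens [1], the measurements are Fourier samples, the image is piecewise constant, and the objective is the isotropic total variation (TV).

Lee, Li, Jin and Ye [3] analyzed this program for general pairs of measurement and sparsifying transforms. They proved exact recovery of a fixed signal from a number of samples proportional to $\|\Phi f\|_0$, with factors for incoherence, conditioning and the logarithm of the dimension. Their theory includes group sparsity. For Fourier measurements and circulant transforms it recommends uniform sampling.

For TV itself, Needell and Ward [4] and Krahmer and Ward [5] proved uniform and stable guarantees, the latter with an inverse-square sampling density. Poon [6] and Adcock, Dexter and Xu [7] refined these results and compared sampling strategies. The logarithmic factors in the underlying restricted isometry estimates were recently reduced by Burstein, Iosevich and Krause [8].

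All these guarantees count coefficients. An edge of unit length on an $M\times M$ grid produces about $M$ nonzero differences. The theory therefore locates the edge to within about $1/m$ from $m$ samples, which corresponds to an $L^2$ error of $m^{-1/2}$. Yet a $C^\alpha$ curve is described to accuracy $m^{-\alpha}$ by $m$ numbers.

One response has been to change the transform. Kutyniok and Lim [9] combined shearlets with a directional Fourier sampling scheme and obtained $L^2$ rates arbitrarily close to $m^{-1}$. Their class allows smooth shading, and their rate is nearly optimal for $C^2$ edges. The approximation rate of curvelet-type systems does not improve for smoother edges [10].

Less is known about TV in the continuum. De Castro, Duval and Petit [11] proved stability of the edge set under a non-degenerate source condition, which they assume. Holler and Wirth [12] obtained exact recovery by anisotropic TV for horizontal and vertical edges. Ongie and Jacob [13] used annihilating filters to recover edges that are zero sets of trigonometric polynomials. The last two results use a full block of low frequencies.

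### A. Contributions

We show that isotropic TV minimization with the density of [5] exploits all the smoothness of the edges. For planar piecewise constant images with disjoint $C^\alpha$ edges, $\alpha\geq 2$, the rates compare as follows. Logarithms are omitted.

| Method | $L^2$ error from $m$ measurements |
|---|---|
| TV, earlier analyses [4]–[7] | $m^{-1/2}$ |
| Shearlets [9] | $m^{-1+o(1)}$ |
| TV, Theorem II.4 | $m^{-\alpha/2}$ |
| Lower bound, Theorem II.5 | $m^{-\alpha/2}$ |

Thus edges can be located to one pixel on average from about $M^{1/\alpha}$ samples, far fewer than the number of nonzero differences. In this regime uniform sampling fails completely. For images with corners and junctions we obtain the planar $L^1$ rate $m^{-3/2}$, and we show that corners do limit the rate.

The main tool applies to every circulant transform and has no conditioning hypothesis. It says that an analytic vector field with small $L^1$ norm can serve as a dual certificate, although its spectrum is not contained in the sampled set.

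Several ingredients have precedents. Certificates whose modulus falls quadratically away from the support come from super-resolution [14]. Normal fields with this property are used in the study of mean curvature flow [15]. Passing from a distance-weighted variation to an $L^1$ bound appears in [12]. The lower bound uses the Borsuk–Ulam method of [16].

### B. Organization

Section II states the main results. Section III discusses uniform sampling, Section IV treats corners, and Section V treats general transforms. Sections VI and VII contain the proofs, with two standard estimates deferred to the appendices. Section VIII concludes.

### C. Notations

Images are real functions on $\mathbb T=\mathbb R^d/\mathbb Z^d$, $d\ge2$, and $\hat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}dx$. The degree of a trigonometric polynomial is the largest $|\xi|_\infty$ in its spectrum.

For an $\mathbb R^\ell$-valued measure $\mu$, we write $|\mu|$ for its variation in the Euclidean norm, $\|\mu\|=|\mu|(\mathbb T)$, and $\langle z,\mu\rangle=\int z\cdot d\mu$. Then $\mathrm{TV}(f)=\|\nabla f\|$. See [18] for basic facts on the space $BV$.

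If $\alpha=r+\gamma$ with $r$ an integer and $0<\gamma\le1$, then $C^\alpha$ means $C^{r,\gamma}$. Positive constants $c,C$ may change from line to line. These constants and the thresholds $m_0,n_0$ depend only on $d$ and the parameters of the image class.

## II. Recovery of Piecewise Constant Images

Draw the multi-set $\Omega=\{\omega_1,\dots,\omega_m\}$ independently from the distribution
$$
P(\xi)=c_m(1+|\xi|_\infty)^{-d},\qquad \xi\in\mathbb Z^d,\ |\xi|_\infty\le m. \tag{1}
$$
The normalizing constant satisfies $1/c_m\le C\log m$. Define
$$
Af=\Big(\hat f(\omega_i)\big/\sqrt{mP(\omega_i)}\Big)_{i=1}^m ,
$$
acting componentwise on vector-valued functions. Given $b$ with $\|Af-b\|_2\le\epsilon$, we solve
$$
\underset{g\in BV(\mathbb T)}{\text{minimize}}\ \ \mathrm{TV}(g)\quad\text{subject to}\quad\|Ag-b\|_2\le\epsilon. \tag{2}
$$
Minimizers exist by compactness in $BV$. Randomness enters only through the following property.

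**Definition II.1.** Let $s=\lfloor c_*m/\log^5m\rfloor$, where $c_*>0$ is a small constant depending only on $d$. The set $\Omega$ is *admissible* if, for each integer $0\le N\le m$, every vector-valued trigonometric polynomial $F$ of degree at most $N$ satisfies
$$
\|F\|_2\le2\|AF\|_2+3\sqrt{(2N+1)^d/s}\;\|F\|_1. \tag{3}
$$

**Lemma II.2.** For $m\ge m_0(d)$, the set $\Omega$ is admissible with probability at least $1-m^{-10}$.

*Proof.* See Appendix A. ∎

**Definition II.3.** Let $\alpha>1$ and $K\ge1$. The class $\mathcal C_K^\alpha$ consists of the images
$$
u=U(\operatorname{sgn}\psi_1,\dots,\operatorname{sgn}\psi_J),\qquad J\le K,\quad U:\{\pm1\}^J\to[-1,1],
$$
where the real functions $\psi_j$ satisfy
$$
\|\psi_j\|_{C^\alpha}\le K,\qquad \psi_j^2+|\nabla\psi_j|^2\ge1, \tag{4}
$$
$$
\psi_i^2+\psi_j^2\ge1/K\qquad(i\ne j). \tag{5}
$$

The edges $\Gamma_j=\{\psi_j=0\}$ are disjoint $C^\alpha$ hypersurfaces. Every linear combination, with values in $[-1,1]$, of indicators of $C^\alpha$ domains with disjoint boundaries belongs to some $\mathcal C_K^\alpha$. The decoder knows neither the edges nor the gray levels.

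Throughout, put
$$
h=\left(\frac{\log^{d+5}m}{m}\right)^{1/(d-1)}. \tag{6}
$$

**Theorem II.4.** Let $\Omega$ be admissible, $\alpha\ge1+1/d$, and $m\ge m_0(d,\alpha,K)$. For every $u\in\mathcal C_K^\alpha$, every minimizer $f^\star$ of (2) with $b=Au$ and $\epsilon=0$ satisfies
$$
\|f^\star-u\|_1\le Ch^\alpha .
$$
If $d=2$, then also $\|f^\star-u\|_2\le Ch^{\alpha/2}$.

*Proof.* See Section VII-C. ∎

These exponents are optimal even among nonlinear measurement schemes.

**Theorem II.5.** Let $\alpha>1$ and $K\ge K_0(d,\alpha)$. Let $\mathcal A:\mathcal C_K^\alpha\to\mathbb C^m$ be continuous in the $L^1$ topology. Then there are $\{0,1\}$-valued $u,u'\in\mathcal C_K^\alpha$ such that $\mathcal A(u)=\mathcal A(u')$ and
$$
\|u-u'\|_1=\|u-u'\|_2^2\ge c\,m^{-\alpha/(d-1)}.
$$

*Proof.* See Section VII-E. ∎

The next theorem allows noise and images outside the model.

**Theorem II.6.** Suppose the hypotheses of Theorem II.4 on $\Omega$, $\alpha$ and $m$ hold. Let $f\in BV(\mathbb T)$, $u\in\mathcal C_K^\alpha$, and $\eta=\mathrm{TV}(f-u)$. If $\|Af-b\|_2\le\epsilon$, then every minimizer of (2) satisfies
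$$
\|f^\star-f\|_1\le C\Big(h^\alpha+h\sqrt\eta+h^{1-1/d}\eta+h^{3/4}\sqrt{\epsilon\log m}+\epsilon\Big). \tag{7}
$$

*Proof.* See Section VII-C. ∎

When $\epsilon\ge h^{3/2}\log m$, the noise contributes at most $C\epsilon$. Taking $u=0$ and $\epsilon=0$ gives the rate $m^{-1/d}$, up to logarithms, for arbitrary images of bounded variation.

**Remark II.7.** The proof uses only that $\mathrm{TV}(f^\star)\le\mathrm{TV}(f)$ and $\|A(f^\star-f)\|_2\le2\epsilon$. Hence the rate of Theorem II.4 in $L^1$ is attained by a finite-dimensional program. Indeed, the Fejér mean $u_M$ of degree $M$ satisfies
$$
\mathrm{TV}(u_M)\le\mathrm{TV}(u),\qquad \|A(u_M-u)\|_2\le Cm^{1+d/2}\sqrt{\log m}/M .
$$
One may therefore take $\epsilon=h^{2\alpha}$ and restrict (2) to trigonometric polynomials whose degree is a fixed power of $m$. The objective remains the continuum TV. We make no claim about its finite-difference approximations.

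## III. Uniform versus Variable Density Sampling

The strategy recommended for TV in [3] takes the zero frequency and draws the others uniformly. It is designed for the regime in which $m$ exceeds the gradient sparsity, which is of order $M^{d-1}$ at bandwidth $M$. Below that level it returns an almost constant image.

**Proposition III.1.** Let $u\in BV(\mathbb T)$ with $|u|\le1$. Sample $\hat u$ at zero and at $m$ independent uniform frequencies in $\{0<|\xi|_\infty\le M\}$. Then a minimizer of TV subject to these data satisfies
$$
\mathbb E\,\mathrm{TV}(f^\star)^2\le C\,\mathrm{TV}(u)\,m/M^{d-1}.
$$

*Proof.* Let $y$ be the $j$th coordinate vector divided by $4M$. By Parseval's identity,
$$
\sum_{|\xi|_\infty\le M}\xi_j^2|\hat u(\xi)|^2\le CM^2\|u-u(\cdot-y)\|_2^2\le CM\,\mathrm{TV}(u).
$$
Let $g$ be the partial Fourier sum of $u$ over the sampled frequencies and their negatives. It is real and feasible, and
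$$
\mathrm{TV}(g)^2\le\|\nabla g\|_2^2\le8\pi^2\sum_i|\omega_i|^2|\hat u(\omega_i)|^2 .
$$
Taking expectations proves the claim. ∎

By comparison, density (1) gives $L^1$ error $1/M$ on $\mathcal C_K^\alpha$ from $M^{(d-1)/\alpha}$ samples, up to logarithms.

## IV. Extension to Corners and Junctions

Define $\mathcal J_K$ as in Definition II.3 with $\alpha=3/2$, but replace (5) by the transversality condition
$$
\psi_i^2+\psi_j^2+|\nabla\psi_i\wedge\nabla\psi_j|^2\ge1/K\qquad(i\ne j). \tag{8}
$$
The hypersurfaces may now cross. Since $U$ is arbitrary, the class includes corners and T-junctions.

**Theorem IV.1.** Theorems II.4 and II.6 hold for $u\in\mathcal J_K$ with $\alpha=3/2$.

*Proof.* See Section VII-C. ∎

The exponent is optimal over $\mathcal J_K$, which contains $\mathcal C_K^{3/2}$. Moreover, corners rule out arbitrarily high rates even when the edges are straight.

**Proposition IV.2.** Let $d=2$ and let $u$ be the indicator of $(0,1/2)^2$. For any set of frequencies in $\{|\xi|_\infty\le m\}$, every TV minimizer for the exact data satisfies $\|f^\star-u\|_1\ge cm^{-2}$.

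*Proof.* See Section VII-D. ∎

## V. General Circulant Transforms

A circulant transform with $\ell$ channels is an operator of the form
$$
\widehat{\Phi f}(\xi)=\varphi(\xi)\hat f(\xi),\qquad \varphi(-\xi)=\overline{\varphi(\xi)}\in\mathbb C^\ell .
$$
The objective $\|\Phi g\|$ is the continuum version of the mixed norm used for group sparsity in [3]. TV corresponds to $\varphi(\xi)=2\pi i\xi$.

**Definition V.1.** A *calibration of width $\delta$* is a field $z:\mathbb T\to\mathbb R^\ell$ with $|z|\le1$ that extends holomorphically to $\{|\operatorname{Im}x|_\infty<\delta\}$ with $|z|\le2$ there. Its *defect* on a measure $\mu$ is
$$
\mathcal D_z(\mu)=\|\mu\|-\langle z,\mu\rangle\ \ge\ \int(1-|z|)\,d|\mu| .
$$

**Theorem V.2.** There are constants $c_0,C_0,C$, depending only on $d$, for which the following holds. Let $\Omega$ be admissible, let $0<\delta,\tau\le1/2$, and let $z$ be a calibration of width $\delta$ with $\|z\|_1\le v$. Suppose that
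$$
N:=\Big\lceil\frac{C_0}{\delta}\log\frac1{\delta\tau}\Big\rceil\le m,\qquad vN^d\le c_0s. \tag{9}
$$
Let $k$ be the low-pass kernel of Lemma VI.1. If $\|\Phi g\|\le\|\Phi f\|<\infty$, then
$$
\begin{aligned}
&\int(1-|z|)\,d\big(|\Phi f|+|\Phi g|\big)+\|k*\Phi(g-f)\|_1\\
&\qquad\le C\Big(\mathcal D_z(\Phi f)+\tau\|\Phi f\|+\sqrt v\max_{|\xi|_\infty\le N}|\varphi(\xi)|\,\|A(g-f)\|_2\Big).
\end{aligned} \tag{10}
$$

*Proof.* See Section VI. ∎

The quantity $vN^d$ plays the role of the sparsity level. The accuracy is set separately, by the defect, and can be much finer than $1/N$. For example, a smooth support of any dimension $\kappa\geq1$ is localized as follows.

**Corollary V.3.** Let $\alpha>1$ and $1\le\kappa\le d$. Let $\psi\in C^\alpha(\mathbb T;\mathbb R^r)$ and $\nu\in C^{\alpha-1}(\mathbb T;\mathbb R^\ell)$ have norms at most $K$, with
$$
|\psi|^2+|\nu|^2\ge1/K,\qquad \operatorname{vol}\{|\psi|\le t\}\le Kt^{d-\kappa}\quad(t>0).
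$$
Suppose that $\Phi f=\nu|\Phi f|$ is a finite measure carried by $\{\psi=0\}$. Let $\Omega$ be admissible, $m\ge m_0$, and $h_\kappa=(m^{-1}\log^{d+5}m)^{1/\kappa}$. Then every $g$ with $Ag=Af$ and $\|\Phi g\|\le\|\Phi f\|$ satisfies
$$
\int\min(|\psi|,h_\kappa)^2\,d|\Phi g|\le Ch_\kappa^{2\alpha}\|\Phi f\|.
$$
The constants do not depend on the symbol $\varphi$.

*Proof.* See Section VII-D. ∎

## VI. Proof of Theorem V.2

We need a kernel that is band-limited, almost local, and almost reproduces calibrations.

**Lemma VI.1 (Localized low-pass kernel).** Let $0<\delta,\tau\le1/2$, and define $N$ as in (9) with $C_0$ large enough. There is a real even trigonometric polynomial $k$ of degree at most $N$ such that $0\le\hat k\le1$, $\hat k(\xi)=1$ for $|\xi|_\infty\le1/\delta$, and
$$
\|k\|_1\le3^d,\qquad\int_{|y|_\infty>\delta/8}|k(y)|\,dy\le\tau,\qquad\|k*z-z\|_\infty\le\tau
$$
for every calibration $z$ of width $\delta$.

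*Proof.* See Appendix B. ∎

Write $\mu=\Phi f$, $\mu'=\Phi g$ and $\lambda=\mu'-\mu$, so that $\|\lambda\|\le2\|\mu\|$. Put
$$
F=k*\lambda,\qquad Y=\sqrt v\,\|F\|_2,\qquad W=\int(1-|z|)\,d(|\mu|+|\mu'|).
$$

**Step 1: $F$ is concentrated on a small set.** The set $E=\{|z|\ge1/4\}$ has volume at most $4v$. Cauchy's estimate on complex lines gives
$$
|z(x+y)-z(x)|\le2|y|_\infty/\delta. \tag{11}
$$
Hence $|z|\le1/2$ within $\ell_\infty$-distance $\delta/8$ of $E^c$. Splitting $k$ at this radius gives
$$
\|F\|_{L^1(E^c)}\le3^d|\lambda|(\{|z|\le1/2\})+\tau\|\lambda\|.
$$
Applying the Cauchy–Schwarz inequality on $E$, we obtain
$$
\|F\|_1\le2Y+2\cdot3^dW+2\tau\|\mu\|. \tag{12}
$$

**Step 2: the samples control $F$.** Let $\vartheta=3\sqrt{v(2N+1)^d/s}$. Choose $c_0$ so that (9) implies $\vartheta\le1/(8\cdot3^d)$. By (3),
$$
Y\le2\sqrt v\|AF\|_2+\vartheta\|F\|_1 .
$$
Inserting (12) and absorbing $2\vartheta Y$ gives
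$$
Y\le4\sqrt v\,\|AF\|_2+\tfrac12W+\tau\|\mu\|. \tag{13}
$$

**Step 3: the objective controls $W$.** Since $\|\mu'\|\le\|\mu\|$,
$$
W\le\mathcal D_z(\mu)+\mathcal D_z(\mu')\le2\mathcal D_z(\mu)-\langle z,\lambda\rangle.
$$
The kernel is even and $\|z\|_2^2\le\|z\|_1\le v$. Therefore
$$
|\langle z,\lambda\rangle|\le\Big|\int z\cdot F\,dx\Big|+\|z-k*z\|_\infty\|\lambda\|\le Y+2\tau\|\mu\|.
$$
Together with (13), this yields
$$
W\le4\mathcal D_z(\mu)+8\sqrt v\,\|AF\|_2+6\tau\|\mu\|.
$$
By (12) and (13), $\|F\|_1$ obeys the same bound up to a constant. Finally, $\hat F=\hat k\varphi\,(\hat g-\hat f)$, so
$$
\|AF\|_2\le\max_{|\xi|_\infty\le N}|\varphi(\xi)|\,\|A(g-f)\|_2 .
$$
This proves (10). ∎

## VII. Proofs for the Recovery Rates

The first lemma supplies a calibration whose defect is quadratic in the error of approximating the edge normals. The second converts the conclusion of Theorem V.2 into an $L^1$ bound.

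**Lemma VII.1 (Existence of a calibration).** Let $u\in\mathcal C_K^\alpha$, or let $\alpha=3/2$ and $u\in\mathcal J_K$. For every integer $n\ge n_0$ there is a calibration $z$ of width $c/n$ with
$$
\|z\|_1\le C/n,\qquad\mathcal D_z(\nabla u)\le Cn^{2-2\alpha}.
$$

**Lemma VII.2 (A Hardy-type inequality).** Let $z$ be the field constructed for Lemma VII.1. There is a constant $c'>0$ such that, whenever $\int k=1$, $\|k\|_1\le3^d$ and $\int_{|y|_\infty>c'/n}|k|\le\tau$, every $e\in BV(\mathbb T)$ satisfies
$$
\|e\|_1\le\frac Cn\int\sqrt{1-|z|}\;d|\nabla e|+C\|k*e\|_1+C\tau\,\mathrm{TV}(e).
$$

### A. Proof of Lemma VII.1

**Geometry.** The gradients $\nabla\psi_j$ have a common modulus of continuity. By (4), a bounded number of balls cover $\mathbb T$ so that on each ball either $|\psi_j|\ge c$, or $\psi_j$ is one coordinate of a uniformly bi-Lipschitz chart. Hence
$$
\mathcal H^{d-1}(\Gamma_j)\le C,\qquad\operatorname{vol}\{|\psi_j|\le t\}\le Ct. \tag{14}
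$$
Under (8), the same argument for the pair $(\psi_i,\psi_j)$ gives $\mathcal H^{d-1}(\Gamma_j\cap\{|\psi_i|\le t\})\le Ct$. Under (5), we have $|\psi_i|\ge K^{-1/2}$ on $\Gamma_j$. In both cases, for $i\neq j$, the set $\Gamma_i\cap\Gamma_j$ is $\mathcal H^{d-1}$-null and
$$
\int_{\Gamma_j}e^{-n|\psi_i|}\,d\mathcal H^{d-1}\le Cn^{2-2\alpha}. \tag{15}
$$

It follows that
$$
\nabla u=\sum_ja_j\nu_j\,\mathcal H^{d-1}|_{\Gamma_j},\qquad \nu_j=\nabla\psi_j/|\nabla\psi_j|,\quad |a_j|\le2 .
$$
The jump $a_j(x)$ depends only on the sign vector $\sigma=(\operatorname{sgn}\psi_i(x))_{i\ne j}$. Let $\beta_{j,\sigma}\in\{\pm1\}$ be the sign of the corresponding difference of values of $U$, chosen arbitrarily if that difference is zero.

**Construction.** De la Vallée-Poussin means provide real trigonometric polynomials $p_j$ of degree at most $n$ with
$$
n\|p_j-\psi_j\|_\infty+\|\nabla p_j-\nabla\psi_j\|_\infty\le Cn^{1-\alpha}. \tag{16}
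$$
Put $t_j=np_j$ and $G_j=\nabla p_j\cdot\nabla p_j+t_j^2$. For $n\ge n_0$ we have $G_j\ge1/2$ and $|t_j-n\psi_j|\le1$.

The three functions
$$
\chi(t)=e^{-t^2},\qquad\theta^\pm(t)=\tfrac12(1-e^{-t^2})(1\pm\tanh t)
$$
are nonnegative on $\mathbb R$ and sum to one. Define
$$
z=\sum_j\chi(t_j)\,S_j\,\frac{\nabla p_j}{\sqrt{G_j}},\qquad S_j=\sum_\sigma\beta_{j,\sigma}\prod_{i\ne j}\theta^{\sigma_i}(t_i). \tag{17}
$$
Then
$$
|z|\le\rho:=\sum_j\rho_j,\qquad\rho_j:=\chi(t_j)\prod_{i\ne j}(1-\chi(t_i)). \tag{18}
$$
The number $\rho$ is the probability that exactly one of $J$ independent events with probabilities $\chi(t_j)$ occurs. In particular, $|z|\le1$. Since $\chi(t_j)\le Ce^{-n|\psi_j|}$, (14) gives $\|z\|_1\le C/n$.

**Analyticity.** Formula (17) expresses $z$ as a function $Z$, independent of $n$, of the variables $(t_j,\zeta_j)_j$, evaluated at $\zeta_j=\nabla p_j$. These variables lie in the real set
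$$
\{|\zeta_j|\le C,\ |\zeta_j|^2+t_j^2\ge1/2\ \text{for all }j\}.
$$
On a complex neighborhood of this set with a small fixed radius, $\chi$ and $\tanh$ are bounded and $\operatorname{Re}(\zeta_j\cdot\zeta_j+t_j^2)\ge1/4$. Thus $Z$ is holomorphic and bounded there, and its derivatives are bounded on the neighborhood of half that radius.

A trigonometric polynomial $T$ of degree at most $n$ satisfies
$$
\|\partial_lT\|_\infty\le2\pi n\|T\|_\infty,\qquad |T(x+iy)|\le e^{2\pi n|y|_1}\|T\|_\infty .
$$
Apply these inequalities to the derivatives of $p_j$. For $|y|_\infty\le1/n$, both $t_j$ and $\nabla p_j$ change by at most $Cn|y|_\infty$ between $x$ and $x+iy$. Hence $z$ is holomorphic and bounded by $2$ in a strip of width $c/n$.

**Defect.** Let $x\in\Gamma_j$ lie on no other $\Gamma_i$. Let $\sigma$ be its sign vector and put $r_j(x)=\sum_{i\ne j}e^{-n|\psi_i(x)|}$. For $i\ne j$ we have $\sigma_it_i\ge n|\psi_i|-1$, so
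$$
\chi(t_i)+\theta^{-\sigma_i}(t_i)\le Ce^{-n|\psi_i|}.
$$
Consequently $S_j=\beta_{j,\sigma}+O(r_j)$, and the terms of (17) with index other than $j$ are $O(r_j)$.

By (16), $|t_j(x)|\le Cn^{1-\alpha}$, so $\chi(t_j)\ge1-Cn^{2-2\alpha}$. The number $\nu_j\cdot\nabla p_j/\sqrt{G_j}$ is the cosine of the angle between $(\nabla\psi_j,0)$ and $(\nabla p_j,t_j)$ in $\mathbb R^{d+1}$. That angle is $O(n^{1-\alpha})$ by (4) and (16). Therefore
$$
1-\beta_{j,\sigma}\,z(x)\cdot\nu_j(x)\le C\big(n^{2-2\alpha}+r_j(x)\big).
$$
Multiply by $|a_j|$, integrate over $\Gamma_j$, and sum over $j$. By (14) and (15), $\mathcal D_z(\nabla u)\le Cn^{2-2\alpha}$. ∎

### B. Proof of Lemma VII.2

Put $w=\sqrt{1-\rho}$ and $\chi_j=\chi(t_j)$. By (18), $w\le\sqrt{1-|z|}$.

Consider again the independent events that define $\rho$. Whatever the other events do, at least one outcome of the $j$th makes the total count different from one. Thus
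$$
w^2\ge\min(\chi_j,1-\chi_j)\ge\chi_j(1-\chi_j)\ge\chi_j^2t_j^2, \tag{19}
$$
where the last step uses $e^{t^2}-1\ge t^2$.

Define the smooth fields
$$
X_j=\rho_j\frac{\nabla p_j}{G_j},\qquad X=\frac1n\sum_jt_jX_j.
$$
We have $G_j\ge c(1+t_j^2)$ and $|\nabla t_i|+|\nabla^2p_i|\le Cn$. Differentiation gives $|X_j|\le C\chi_j$ and $|\nabla X_j|\le Cn\chi_j$. Also,
$$
\operatorname{div}X=\rho-\sum_j\frac{\rho_jt_j^2}{G_j}+\frac1n\sum_jt_j\operatorname{div}X_j.
$$
By (19), $|X|\le Cw/n$ and $|\operatorname{div}X-1|\le C_1w$.

Since $|\nabla|e||\le|\nabla e|$ as measures, integration by parts yields
$$
\|e\|_1\le\int|e|\operatorname{div}X+C_1\int w|e|\le\frac Cn\int w\,d|\nabla e|+C_1\int w|e|.
$$
Let $B=\{w\ge1/(2C_1)\}$. The part of the last term outside $B$ is at most $\|e\|_1/2$, so
$$
\|e\|_1\le\frac Cn\int w\,d|\nabla e|+C\|e\|_{L^1(B)}. \tag{20}
$$

Because $|\nabla\rho|\le Cn$, there is $c'>0$ such that $w\ge1/(4C_1)$ within $\ell_\infty$-distance $2c'/n$ of $B$. For $|y|_\infty\le c'/n$, the translation estimate in $BV$ then gives
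$$
\|e-e(\cdot-y)\|_{L^1(B)}\le\frac Cn\int w\,d|\nabla e|.
$$
For all other $y$, the left side is at most $C\,\mathrm{TV}(e)$. Integrating against $|k(y)|$, we obtain
$$
\|e-k*e\|_{L^1(B)}\le\frac Cn\int w\,d|\nabla e|+C\tau\,\mathrm{TV}(e).
$$
Substitution in (20) completes the proof. ∎

### C. Proofs of Theorems II.4, II.6 and IV.1

The argument is the same for both image classes. Let $e=f^\star-f$. Then
$$
\|Ae\|_2\le2\epsilon,\qquad \mathrm{TV}(f^\star)\le\mathrm{TV}(f)\le C(1+\eta).
$$

Take $z$ from Lemma VII.1 with
$$
n=\lfloor c_1/h\rfloor,\qquad\delta=c_2/n,\qquad\tau=n^{-2\alpha},\qquad v=C/n.
$$
First choose $c_2\le c'$ so that $z$ has width $\delta$. The integer $N$ in (9) is then at most $Cn\log m$, and by (6),
$$
vN^d\le Cn^{d-1}\log^dm\le Cc_1^{d-1}m/\log^5m.
$$
Hence (9) holds if $c_1$ is small and $m\ge m_0$.

We have $\mathcal D_z(\nabla f)\le\mathcal D_z(\nabla u)+2\eta$. Theorem V.2 with $\Phi=\nabla$ therefore gives
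$$
\int(1-|z|)\,d|\nabla e|+\|k*\nabla e\|_1\le C\mathcal E,\qquad
\mathcal E:=h^{2\alpha-2}+\eta+h^{-1/2}\epsilon\log m. \tag{21}
$$

Next we bound $k*e$. Let $R$ be the largest integer with $(2R+1)^d\le s/36$. By (6), $1/R\le Ch^{1-1/d}/\log m$. Let $\phi$ be a Jackson kernel of degree at most $R$, so that $\phi\ge0$, $\int\phi=1$ and $\int|y|\phi\le C/R$.

Apply (3), with $N=R$, to $\phi*k*e$. The last term of (3) can be absorbed, which gives
$$
\|\phi*k*e\|_1\le4\|Ae\|_2\le8\epsilon .
$$
Hence
$$
\|k*e\|_1\le8\epsilon+\frac CR\|k*\nabla e\|_1\le8\epsilon+C\frac{h^{1-1/d}}{\log m}\,\mathcal E. \tag{22}
$$

Lemma VII.2, the Cauchy–Schwarz inequality, (21) and (22) now yield
$$
\|e\|_1\le C\Big(h\sqrt{(1+\eta)\mathcal E}+\frac{h^{1-1/d}}{\log m}\mathcal E+\epsilon+h^{2\alpha}(1+\eta)\Big).
$$
Since $\eta\le\mathcal E$, the first term is at most $h\sqrt{\mathcal E}+h\mathcal E$. For $m\ge m_0$ we have $h\le h^{1-1/d}/\log m$. Finally, $\alpha\ge1+1/d$ and $d\ge2$ imply
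$$
h\sqrt{\mathcal E}\le h^\alpha+h\sqrt\eta+h^{3/4}\sqrt{\epsilon\log m},\qquad
\frac{h^{1-1/d}}{\log m}\mathcal E\le h^\alpha+h^{1-1/d}\eta+\epsilon.
$$
This proves (7). Taking $f=u$ and $\epsilon=0$ gives the $L^1$ bound of Theorem II.4.

It remains to prove the $L^2$ bound for $d=2$, where $\alpha\ge3/2$. Write $f^\star=g+r$, with $g$ the truncation of $f^\star$ to $[-1,1]$. Both $|g-u|$ and $|r|$ are at most $|f^\star-u|$. Thus $\|g-u\|_2^2\le Ch^\alpha$ and $\|r\|_1\le Ch^\alpha$.

For any $n\ge n_0$, Lemma VII.1, (11) and integration by parts give
$$
\mathrm{TV}(g)\ge\langle z,\nabla g\rangle\ge\mathrm{TV}(u)-Cn^{2-2\alpha}-Cn\|g-u\|_1. \tag{23}
$$
This inequality holds for every $g\in BV$. By the coarea formula,
$$
\mathrm{TV}(r)=\mathrm{TV}(f^\star)-\mathrm{TV}(g)\le\mathrm{TV}(u)-\mathrm{TV}(g).
$$
Choosing $n=\lceil h^{-\alpha/2}\rceil$ in (23) gives $\mathrm{TV}(r)\le Ch^{\alpha/2}$. The Sobolev inequality $\|r\|_2\le C(\mathrm{TV}(r)+\|r\|_1)$ finishes the proof. ∎

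### D. Proofs of Proposition IV.2 and Corollary V.3

*Proof of Proposition IV.2.* Let $T$ be the right triangle with legs of length $t$ at a corner of the square. Let $V$ be a de la Vallée-Poussin kernel with $\hat V=1$ on $\{|\xi|_\infty\le m\}$ and $\|\nabla V\|_1\le Cm$. The image $u-1_T+V*1_T$ has the same data as $u$, so
$$
\mathrm{TV}(f^\star)\le\mathrm{TV}(u)-(2-\sqrt2)t+Cmt^2.
$$
Taking $t$ to be a small multiple of $1/m$ gives $\mathrm{TV}(f^\star)\le\mathrm{TV}(u)-c/m$.

The square belongs to some $\mathcal J_K$, with $\psi_j=\sin2\pi x_j$. By (23) with $g=f^\star$,
$$
c/m\le C/n+Cn\|f^\star-u\|_1 .
$$
Take $n$ to be a large multiple of $m$. ∎

*Proof of Corollary V.3.* Let $n=\lfloor c_1/h_\kappa\rfloor$. Choose trigonometric polynomials $p,\zeta$ of degree at most $n$ with
$$
n\|p-\psi\|_\infty+\|\zeta-\nu\|_\infty\le Cn^{1-\alpha},\qquad \|\nabla p\|_\infty\le C .
$$
Put $t=np$ and
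$$
z=\frac{e^{-t\cdot t}\,\zeta}{\sqrt{\zeta\cdot\zeta+t\cdot t}}.
$$
The expression under the square root is at least $1/(2K)$ on $\mathbb T$. The analyticity argument of Section VII-A shows that $z$ is a calibration of width $c/n$. The cosine argument there gives $\mathcal D_z(\Phi f)\le Cn^{2-2\alpha}\|\Phi f\|$. Also,
$$
\|z\|_1\le C\int e^{-n|\psi|}\le Cn^{\kappa-d}.
$$
Thus (9) holds with $\tau=n^{-2\alpha}$ when $c_1$ is small. Since $1-|z|\ge\frac12\min(1,|t|^2)$,
$$
\min(|\psi|,h_\kappa)^2\le Cn^{-2}(1-|z|)+Cn^{-2\alpha}.
$$
Integrate against $|\Phi g|$ and apply (10). ∎

### E. Proof of Theorem II.5

Let $M=\lceil(4m)^{1/(d-1)}\rceil$ and $L=M^{d-1}$. Fix a nonzero $\phi\in C_c^\infty((0,1)^{d-1})$ with $0\le\phi\le1/8$. For $a\in[-1,1]^L$ and $x=(x',x_d)$, put
$$
\gamma_a(x')=M^{-\alpha}\sum_{i\in\{0,\dots,M-1\}^{d-1}}a_i\phi(Mx'-i),\qquad
u_a=1_{\{\sin2\pi(x_d-\gamma_a(x'))>0\}}.
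$$
These images belong to $\mathcal C_{K_0}^\alpha$ and depend continuously on $a$. Moreover,
$$
\|u_a-u_{-a}\|_1=4\|\gamma_a\|_1=4M^{-\alpha}\|\phi\|_1\|a\|_1/L. \tag{24}
$$

Let $H\subset\mathbb R^L$ consist of the values, at $L$ distinct points, of real univariate polynomials of degree at most $2m$. It has dimension $2m+1$, and each nonzero vector in it has at most $2m\le L/2$ zero entries. By compactness, there is $t>0$ such that each unit vector of $H$ has at least $L/2$ entries of modulus at least $t$.

For a unit vector $y\in H$, let $a(y)$ be the coordinatewise truncation of $y/t$ to $[-1,1]$. This map is odd and continuous, and $\|a(y)\|_1\ge L/2$. Apply the Borsuk–Ulam theorem to $y\mapsto\mathcal A(u_{a(y)})\in\mathbb R^{2m}$. It gives a $y$ with $\mathcal A(u_{a(y)})=\mathcal A(u_{-a(y)})$. Equation (24) completes the proof. ∎

## VIII. Conclusion

For piecewise constant images with disjoint smooth edges, isotropic TV minimization with variable density Fourier sampling attains the best possible rate up to logarithms. It does so uniformly over the class and without knowing the smoothness. The number of samples reflects the complexity of the edges, which can be far below the sparsity of the gradient.

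Three questions remain. We have not determined the optimal power of the logarithm. For a fixed planar image with corners, such as the square, the $L^1$ exponent is only shown to lie between $3/2$ and $2$. Smooth shading enters our bounds as model error, and we do not obtain the higher rates for it.

## Appendix A: Proof of Lemma II.2

We use the following form of [17, Theorem 12.32]. Let $\phi_1,\dots,\phi_D$ be orthonormal for a probability measure and bounded by $B$. Let $\omega_1,\dots,\omega_m$ be independent samples from that measure. If
$$
m\ge CB^2s\max\{\log^2(4s)\log(8D)\log(9m),\ \log(1/\zeta)\},
$$
then with probability at least $1-\zeta$ the matrix $Q=m^{-1/2}(\phi_j(\omega_i))_{i,j}$ satisfies
$$
\tfrac12\|a\|_2^2\le\|Qa\|_2^2\le\tfrac32\|a\|_2^2\quad\text{for all $s$-sparse }a. \tag{25}
$$

Fix $N\le m$ and let $D=(2N+1)^d$. For $x$ in the grid of spacing $1/(2N+1)$, put
$$
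\phi_x(\xi)=1_{\{|\xi|_\infty\le N\}}\,(DP(\xi))^{-1/2}e^{-2\pi i\xi\cdot x}.
$$
These functions are orthonormal for $P$, with $B^2\le1/c_m\le C\log m$. Take $\zeta=m^{-12}$ and $c_*$ small. A union bound gives (25) for all $N\le m$ with the stated probability. Summing over components extends (25) to vector-valued entries.

For $F$ of degree at most $N$, let $a_x=D^{-1/2}F(x)$. Then $Qa=AF$ and $\|a\|_2=\|F\|_2$. As in [19], split $a$ into blocks $a^0,a^1,\dots$ of $s$ entries in order of decreasing modulus. Then $\sum_{j\ge1}\|a^j\|_2\le s^{-1/2}\sum_x|a_x|$, and (25) gives
$$
\|F\|_2\le\sqrt2\|Qa\|_2+(1+\sqrt3)\sum_{j\ge1}\|a^j\|_2
\le2\|AF\|_2+3\sqrt{\frac Ds}\cdot\frac1D\sum_x|F(x)|.
$$
Translating $F$ changes neither $\|F\|_2$ nor $\|AF\|_2$. Averaging over all translates proves (3). ∎

## Appendix B: Proof of Lemma VI.1

Let $a=\lceil8/\delta\rceil$, $q=\lceil C\log(1/(\delta\tau))\rceil$ and $L=aq$. Denote by $\mathsf F_M$ the one-dimensional Fejér kernel, with Fourier coefficients $(1-|\xi|/M)_+$. Put
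$$
V=2\mathsf F_{4L}-\mathsf F_{2L},\qquad H=(\mathsf F_a/a)^q,\qquad k(y)=\prod_{j=1}^dV(y_j)H(y_j).
$$
We have $\|V\|_1\le3$ and $0\le\hat V\le1$, with $\hat V=1$ on $[-2L,2L]$. The coefficients of $H$ form a probability distribution on $[-L,L]$. Hence $k$ has degree at most $5L\le N$, and $0\le\hat k\le1$ with $\hat k=1$ on $\{|\xi|_\infty\le L\}$.

Next, $0\le H\le1$, and $H(t)\le(2a|t|)^{-2q}\le4^{-q}$ for $1/a\le|t|\le1/2$. Thus $\|k\|_1\le3^d$, and the tail integral is at most $3^d4^{-q}\le\tau$.

For a calibration of width $\delta$, shifting the contours of integration gives $|\hat z(\xi)|\le2e^{-2\pi\delta|\xi|_1}$. Therefore
$$
\|k*z-z\|_\infty\le2\sum_{|\xi|_\infty>L}e^{-2\pi\delta|\xi|_1}\le C\delta^{-d}e^{-\pi\delta L}\le\tau,
$$
provided the constant in $q$ is large enough. ∎
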